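\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Universality of the zero set of super-Brownian motion\\ and its local time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u\ge0$ solve $\partial_tu=\frac12u''+f(u)+\sigma(u)\dot W$ on the line, where $f(z)=O(z)$ and $\sigma(z)^2=z+O(z^{1+\eta})$ as $z\downarrow0$. Let $2-2\lambda_0\in(0,1)$ be the dimension of the boundary of the zero set of super-Brownian motion. We prove that if $\eta>1-\lambda_0$, then on every bounded interval the law of the zero set of $u(T,\cdot)$ is absolutely continuous with respect to that of super-Brownian motion. This covers the Wright--Fisher and noisy FKPP equations, and gives their boundary dimension and boundary local time. The theorem also allows random branching rates that are H\"older of order $\eta$, and in that class the threshold $1-\lambda_0$ cannot be lowered. Along the way we prove the conjectures of Hughes and Perkins that the super-Brownian density has no isolated zeros and that its boundary local time lives on the boundary of its support.
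\end{abstract}

\section{Introduction and Statement of Results}

Let $X$ be super-Brownian motion on $\R$ with branching rate one, and write $P_\mu$ for its law when the initial state is the finite measure $\mu$. For $t>0$ the measure $X_t$ has a continuous, compactly supported density $X(t,\cdot)$. This density solves
\begin{equation}\label{sbm}
\partial_tX=\tfrac12X''+\sqrt X\,\dot W,
\end{equation}
where $\dot W$ is space-time white noise and primes denote space derivatives (see \cite[Section III.4]{P}). We write $\Pi$ for the law of $X(1,\cdot)$ under $P_{\delta_0}$.

The boundary of the zero set, $BZ_t=\partial\{x:X(t,x)=0\}$, is a fractal. Put $F(x)=-\log P_{\delta_0}(X(1,x)=0)$, and let $-\lambda_0$ be the top eigenvalue of the operator $f\mapsto\frac12f''-\frac x2f'-Ff$ on $L^2$ of the standard Gaussian measure. Mueller, Mytnik and Perkins \cite{MMP} showed that $1/2<\lambda_0<1$ and that
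\[
\alpha=2-2\lambda_0\in(0,1)
\]
is an upper bound for $\dim BZ_t$, attained with positive probability. Hughes \cite{H} constructed a local time on $BZ_t$. Hughes and Perkins \cite{HP} used it to prove that $\dim BZ_t=\alpha$ a.s.\ on survival, and they report the numerical value $\alpha\approx.224$.

These proofs depend on the branching property, which is lost when individuals interact. Hughes and Perkins point out that the local time must be constructed for many more processes before it can serve as a general tool for population SPDEs. There has been recent progress on uniqueness for such equations. Pathwise uniqueness fails for \eqref{sbm} itself \cite{NU}, while Li, Xiong and Yang \cite{LXY} prove uniqueness in law for a large class of density-dependent branching rates. As far as we know, however, the dimension of the boundary has not been found for any equation with a density-dependent branching rate. We show that for a broad class of them the whole zero set is a super-Brownian zero set, up to an absolutely continuous change of law.

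Consider
\begin{equation}\label{spde}
\partial_tu=\tfrac12u''+bu+\sqrt{\Gamma u}\,\dot W .
\end{equation}
Here $b$ and $\Gamma\ge0$ are predictable random fields, and $|b|+\Gamma\le R$ for some continuous adapted field $R$ on $(0,\infty)\times\R$. A solution is a continuous adapted field $u\ge0$ on $(0,\infty)\times\R$ which satisfies \eqref{spde} when tested against smooth functions of compact support. We assume neither uniqueness nor any growth condition. H\"older continuity always refers to the parabolic metric $d((s,y),(t,x))=|t-s|^{1/2}+|x-y|$. For $\eta\in(0,1)$ our hypothesis is that
\begin{equation}\label{hyp}
|\Gamma-a|\le R\,u^\eta\quad\text{for an adapted field $a$ with locally $\eta$-H\"older paths.}
\end{equation}
Thus $a$ is the branching rate at low density. Our main result is the following.

\begin{theorem}\label{main}
Let $u$ solve \eqref{spde}, and assume \eqref{hyp} with $\eta>1-\lambda_0$. There is a $\delta=\delta(\eta)>0$ with the following property. For every $T>0$ and compact interval $I$, one can define on an extension of the probability space a random continuous function $Y$, whose law is absolutely continuous with respect to $\Pi$, such that a.s.\ on the event $\{a(T,\cdot)>0\text{ on }I\}$,
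\begin{equation}\label{samezero}
\{x\in I:u(T,x)=0\}=\{x\in I:Y(x)=0\},
\end{equation}
and, for some random $C<\infty$,
\begin{equation}\label{ratio}
|u(T,x)-a(T,x)Y(x)|\le C\,u(T,x)^{1+\delta}\quad\text{for all }x\in I.
\end{equation}
\end{theorem}

In particular, every almost sure property of the super-Brownian zero set in $I$ holds for $u$. This is not a consequence of Girsanov's theorem, which can change $b$ but not $\Gamma$. Since $1-\lambda_0<1/2$, the following examples need no numerical input.
\begin{itemize}
\item The equation in the abstract, for any locally bounded Borel $f$ and $\sigma$ with the stated behaviour at $0$. Here $a=1$. The choice $\sigma(z)^2=z(1-z)$ gives the Wright--Fisher equation \cite{MT} and the noisy FKPP equation \cite{MS}.
\item Symbiotic branching \cite{EF}, where $\Gamma=a$ is proportional to the density of a second species. That density is H\"older of every order below $1/2$ by Lemma~\ref{holder}, so the theorem applies wherever the second species is present.
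\end{itemize}

The threshold $1-\lambda_0=\alpha/2$ is half the dimension of the boundary, and it is sharp.

\begin{theorem}\label{sharp}
Let $0<\eta<1-\lambda_0$. There are a deterministic $\eta$-H\"older function $a:[0,1]\times\R\to[1/2,2]$ and a compact interval $I$ such that, for the superprocess $u$ which solves \eqref{spde} with $\Gamma=a$, $b=0$ and $u_0=\delta_0$, the law of $\{x\in I:u(1,x)=0\}$ is not absolutely continuous with respect to the law of the corresponding set under $\Pi$.
\end{theorem}

We do not settle the case $\eta=1-\lambda_0$. To draw consequences from Theorem~\ref{main} we recall what is known for $X$. For a continuous function $g\ge0$ put
\[
L^\lambda[g](dx)=\lambda^{2\lambda_0}g(x)e^{-\lambda g(x)}\,dx .
\]
The three parts below are \cite[Theorems 1.1 and 1.2]{H}, \cite[Theorem 1.3 and Corollary 1.4]{HP} and \cite[Theorem 1.2(a)]{MMP}, respectively.

\medskip\noindent\textbf{Theorem A.} \emph{Let $t>0$ and work under $P_\mu$.}

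\emph{(a) As $\lambda\to\infty$, $L^\lambda[X(t,\cdot)]$ converges weakly, in probability, to a finite atomless measure $L_t$ supported on $BZ_t$.}

\emph{(b) Almost surely, every open interval $J$ which meets $\partial\supp X_t$ satisfies $L_t(J)>0$ and $\dim(BZ_t\cap J)=\alpha$.}

\emph{(c) $P_\mu(0<X(t,x)\le\eps)\le C\mu(\R)t^{-1/2-\lambda_0}\eps^{1-\alpha}$ for all $x\in\R$ and $\eps>0$.}
\medskip

It was left open in \cite{HP} whether $BZ_t$ can be larger than $\partial\supp X_t$. The authors conjectured that there are no isolated zeros and that $L_t$ is supported on $\partial\supp X_t$. Both conjectures follow from the next result, in which $\N_0$ is the canonical measure.

\begin{theorem}\label{regular}
Let $t>0$. Then $P_\mu$-a.s.\ and $\N_0$-a.e., the zero set of $X(t,\cdot)$ is the closure of its interior, and
$BZ_t=\partial\supp X_t=\supp L_t$.
\end{theorem}

\begin{corollary}\label{cor}
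Assume \eqref{hyp} with $\eta>1-\lambda_0$. Suppose that $a(T,\cdot)>0$ a.s., and let $Z=\{x:u(T,x)=0\}$.

(a) Almost surely, $Z$ is the closure of its interior, and $\dim(J\cap\partial Z)=2-2\lambda_0$ for every open set $J$ which meets $\partial Z$.

(b) As $\lambda\to\infty$, $L^\lambda[u(T,\cdot)]$ converges vaguely, in probability, to an atomless measure whose support is $\partial Z$.
\end{corollary}

\begin{proof}
Part (a) follows from \eqref{samezero} with $I=[-k,k]$, Theorem~\ref{regular} and Theorem A(b). For (b), recall that convergence in probability survives an absolutely continuous change of law. So $L^\lambda[Y]$ converges in probability to an atomless measure $L^Y$ with support $\partial\{Y=0\}$. Any sequence $\lambda\to\infty$ has a subsequence along which $L^{q\lambda}[Y]\to L^Y$ a.s.\ for all rational $q>0$.

Let $J\subset I$ be a compact interval on which $q_1<a(T,\cdot)<q_2$, with $q_i>0$ rational. By \eqref{ratio}, $q_1Y\le u(T,\cdot)\le q_2Y$ in a neighbourhood of $Z$ in $J$. On the rest of $J$ both functions are bounded away from zero. Hence, as measures on $J$,
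\[
q_1q_2^{-2\lambda_0}L^{q_2\lambda}[Y]-o(1)\le L^\lambda[u(T,\cdot)]\le q_2q_1^{-2\lambda_0}L^{q_1\lambda}[Y]+o(1).
\]
Covering $I$ by short intervals shows that the limit in the interior of $I$ is $a(T,x)^{1-2\lambda_0}L^Y(dx)$.
\end{proof}

Here is the idea of the proof of Theorem~\ref{main} when $a=1$. Stop $u$ at time $s=T-\rho^2$ and let a super-Brownian motion finish the evolution. We follow the law of the result as $s$ increases to $T$. Its derivative in $s$ can be written as the effect of adding one weighted cluster to the Poisson representation of the super-Brownian motion (Lemma~\ref{identity}). The zero set notices this cluster only if it starts in a region of low density. Such regions fill about $\rho^{-\alpha}$ intervals of length $\rho$, and in each the branching rate is wrong by $\rho^\eta$. The errors add up as a centred Poisson integral, so the law moves by about $\rho^{\eta-\alpha/2}$ in total variation per dyadic scale. This is summable when $\eta>\alpha/2$.

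Several ingredients have precedents. Poisson representations are used to bound derivatives of branching semigroups in \cite{ABBP,BP}. The bootstrap in Lemma~\ref{holder} follows the idea of \cite{MPS,MP}. The spectral estimate in Proposition~\ref{lefttail} is taken from \cite{MMP}, and the last step in the proof of Theorem~\ref{regular} is the martingale zero-one argument of \cite{HP}.

Section~\ref{prelim} collects facts about super-Brownian motion and its clusters. Section~\ref{estimates} gives estimates near the zero set. Theorems~\ref{main}, \ref{regular} and \ref{sharp} are proved in Sections~\ref{proofmain}, \ref{proofreg} and \ref{proofsharp}. The constants $C$ and $c$ may change from line to line. We identify a density $g$ with the measure $g\,dx$ and write $g(\phi)=\int g\phi\,dx$.

\section{Some Preliminaries}\label{prelim}

\subsection{The Dual Equation}
Let $p_t$ and $S_t$ be the Brownian density and semigroup. For $\phi\ge0$ in $C_c^\infty(\R)$ we have $E_\mu e^{-X_t(\phi)}=e^{-\mu(V_t)}$, where
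\begin{equation}\label{dual}
\partial_tV=\tfrac12V''-\tfrac12V^2,\qquad V_0=\phi .
\end{equation}
The same holds for $\phi=\lambda\delta_0$, and we then write $V^\lambda$ for the solution. The following facts are in \cite[Sections 1--3]{MMP}. We have $V^\lambda_t\le\lambda p_t$ and
\begin{equation}\label{scale}
V_t^\lambda(y)=t^{-1}V_1^{\lambda\sqrt t}(y/\sqrt t),\qquad V_1^\lambda\uparrow F\text{ uniformly as }\lambda\uparrow\infty .
\end{equation}
The function $F$ is $C^2$ and satisfies $F\le2$ and
\begin{equation}\label{Fode}
\tfrac12F''+\tfrac z2F'+F=\tfrac12F^2,\qquad c\,p_1(z)\le F(z)\le C(1+|z|)p_1(z).
\end{equation}
If $B$ is a Brownian motion started at $0$, then $e^{-s/2}B_{e^s}$ is a stationary Ornstein--Uhlenbeck process. So the survival bound in \cite[Theorem 2.1(b)]{HP} reads
\begin{equation}\label{OU}
E\exp\Bigl(-\int_{t_1}^ts^{-1}F(B_s/\sqrt s)\,ds\Bigr)\le C(t_1/t)^{\lambda_0},\qquad0<t_1\le t.
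\end{equation}

\subsection{Cluster Decompositions}
Let $Q_{t,y}$ be the law of $X(t,\cdot)$ under $\N_y(\,\cdot\mid X_t\ne0)$, and put $Q=Q_{1,0}$. If $\xi$ has law $Q$, then
\[
\xi_{\rho,y}(x)=\rho\,\xi((x-y)/\rho)
\]
has law $Q_{\rho^2,y}$. Under $P_\mu$, the function $X(\rho^2,\cdot)$ is distributed as the sum of the $\xi_{\rho,y}$ over the points $(y,\xi)$ of a Poisson process with intensity
\begin{equation}\label{ppp}
2\rho^{-2}\mu(dy)\,Q(d\xi).
\end{equation}
See \cite[Section II.7]{P}. In particular, $V_{\rho^2}(y)=2\rho^{-2}Q[1-e^{-\xi_{\rho,y}(\phi)}]$. The hitting estimate of \cite{DIP}, in the form given in \cite[Theorem 2.3]{HP}, implies
\begin{equation}\label{radius}
Q(\supp\xi\not\subset[-z,z])\le Ce^{-z^2/4}.
\end{equation}
By a theorem of Evans and Perkins \cite{EP}, for every finite $\mu$ and $t>0$,
\begin{equation}\label{ac}
P_\mu(X(t,\cdot)\in\cdot\,)\ll\Pi .
\end{equation}

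Let $*$ denote convolution, that is, the law of a sum of independent random functions. The familiar decomposition of a cluster at its first branch point is
\begin{equation}\label{branch}
Q_{t,y}=\frac1t\int_0^t\!\!\int p_\ell(z-y)\,Q_{t-\ell,z}^{*2}\,dz\,d\ell .
\end{equation}
To check it, note that the left side has Laplace functional $q_t=1-\frac t2V_t$, and that \eqref{dual} gives $(\partial_t-\frac12\partial_y^2)(tq_t)=q_t^2$.

The next lemma expresses both moving a cluster and doubling it as a reweighting of a single cluster.

\begin{lemma}\label{weights}
There are functions $H_1$ and $H_2\ge0$, which lie in $L^p(Q)$ for every $p\in[1,2)$, such that for all bounded Borel $g$,
\[
\partial_yQ_{1,y}[g]\big|_{y=0}=Q[H_1g],\qquad Q^{*2}[g]=Q[H_2g].
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{branch} at $t=1$, $y=0$ produces the weight $z/\ell$. Its $p$th absolute moment is $C\int_0^1\ell^{-p/2}d\ell<\infty$. Let $H_1$ be its conditional expectation given the cluster.

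For $H_2$, apply \eqref{branch} to each factor of $Q^{*2}$, and apply it twice in succession to $Q$. Both measures become mixtures of the laws $Q^{*2}_{1-\ell_1,y_1}*Q^{*2}_{1-\ell_2,y_2}$, with $\ell_i\in(0,1)$ and $y_i\in\R$. The mixing densities are, respectively,
\[
\pi_1=p_{\ell_1}(y_1)p_{\ell_2}(y_2),\qquad\pi_0=\int_0^{\ell_1\wedge\ell_2}(1-e)^{-2}\,n_e(y_1,y_2)\,de .
\]
Here $n_e$ is the centred Gaussian density with variances $\ell_1,\ell_2$ and covariance $e$. Put $w=y_1^2/\ell_1+y_2^2/\ell_2$ and $\varrho=e/\sqrt{\ell_1\ell_2}$. Then $n_e/\pi_1\ge\exp\{-\varrho w/(2-2\varrho)\}$, which is at least $1/2$ when $e\le(\ell_1\wedge\ell_2)/(2+w)$. Hence $\pi_1/\pi_0\le2(2+w)/(\ell_1\wedge\ell_2)$, and
\[
\int(\pi_1/\pi_0)^p\pi_0=\int(\pi_1/\pi_0)^{p-1}\pi_1<\infty\quad\text{for }p<2.
\]
Let $H_2$ be the conditional expectation of $\pi_1/\pi_0$ given the cluster.
\end{proof}

Finally, let $\Xi$ be a Poisson process with finite intensity $\nu$, let $|f|\le1$ and let $1<p\le2$. Then
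\begin{equation}\label{mecke}
\Bigl|\int g(\omega)\,E[f(\Xi+\delta_\omega)-f(\Xi)]\,\nu(d\omega)\Bigr|=\bigl|E[f(\Xi)(\Xi(g)-\nu(g))]\bigr|\le C_p\,\nu(|g|^p)^{1/p}.
\end{equation}
The equality is Mecke's formula. The inequality follows from the Burkholder--Davis--Gundy inequality, since $\Xi(g^2)^{p/2}\le\Xi(|g|^p)$.

\section{Some Estimates Near the Zero Set}\label{estimates}

Our first lemma says that a solution is almost Lipschitz at its zeros. It does not use \eqref{hyp}.

\begin{lemma}\label{holder}
If $u$ solves \eqref{spde}, then $\sqrt u$ is a.s.\ locally H\"older of every order less than $1/2$.
\end{lemma}

\begin{proof}
Fix $T$ and a smooth $\chi$ with compact support in $(0,\infty)\times\R$. It is enough to treat $w=\chi^2u$ on $[0,T]\times\R$. By stopping we may suppose that $u$ and $R$ are bounded on $\supp\chi$. The test function $\chi^2p_{t-s}(x-\cdot)$ gives $w=D+N$, where
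\[
D(t,\cdot)=\int_0^tS_{t-s}(f_0+f_1')(s,\cdot)\,ds,\qquad N(t,x)=\int_0^t\!\!\int p_{t-s}(x-y)\chi^2\sqrt{\Gamma u}\,dW,
\]
and $f_0,f_1$ are bounded. The term $D$ is H\"older of every order less than one.

Set $p_t=0$ for $t\le0$. For $z=(t,x)$ and $z'=(t',x')$ at distance $d\le1$, let $\Delta(s,y)=p_{t-s}(x-y)-p_{t'-s}(x'-y)$. Then
\begin{equation}\label{kernel}
\iint\Delta(s,y)^2\,d((s,y),z)^\theta\,dy\,ds\le C_\theta\,d^{1+\theta},\qquad0\le\theta<1.
\end{equation}
Indeed, the points within $2d$ of $z$ contribute at most $Cd^{1+\theta}$. On the dyadic shell at distance $\varrho>2d$, which has area $C\varrho^3$, we have $|\Delta|\le Cd\varrho^{-2}$.

The increment $N(z)-N(z')$ is the terminal value of a continuous martingale with quadratic variation $v(z,z')\le C\iint\Delta^2w$. Apply the exponential martingale inequality to each dyadic range of $v(z,z')$, and then the Borel--Cantelli lemma. Almost surely, for large $n$, all neighbouring points of the grid $4^{-n}T\Z\times2^{-n}\Z$ in a fixed bounded set satisfy
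\[
|N(z)-N(z')|\le n\bigl(v(z,z')^{1/2}+2^{-n}\bigr).
\]

Now argue pathwise. Suppose $\sqrt w$ is H\"older of order $\gamma\in[0,1/2)$, where order $0$ means bounded. Then $w(s,y)\le2w(z)+Cd((s,y),z)^{2\gamma}$. So \eqref{kernel} gives, for neighbours as above and $d=2^{-n}$,
\[
|w(z)-w(z')|\le Cn\bigl(\sqrt{w(z)d}+d^{1/2+\gamma}\bigr).
\]
If $w(z)\ge d^{1/2+\gamma}$, divide by $\sqrt{w(z)}$. Otherwise take square roots. In both cases $|\sqrt{w(z)}-\sqrt{w(z')}|\le Cnd^{1/4+\gamma/2}$. By chaining, $\sqrt w$ is H\"older of every order less than $1/4+\gamma/2$. Iterating from $\gamma=0$ proves the lemma.
\end{proof}

\begin{lemma}\label{short}
Let $I$ be a compact interval and let $K,\delta>0$. There is a $C$ such that for $\rho\le1$ and every integrable density $\mu\le K$,
\[
P_\mu\Bigl(\sup_{x\in I}\Bigl|\sqrt{X(\rho^2,x)}-\sqrt{S_{\rho^2}\mu(x)}\Bigr|>C\rho^{1/2-\delta}\Bigr)\le C\rho^{10}.
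\]
\end{lemma}

\begin{proof}
For fixed $x$, $M_t=S_{\rho^2-t}X_t(x)$ is a martingale which runs from $m=S_{\rho^2}\mu(x)$ to $X(\rho^2,x)$. It satisfies $d\langle M\rangle_t\le(2\pi(\rho^2-t))^{-1/2}M_t\,dt$. Stopping when $|M-m|$ reaches $z$ gives
\[
P_\mu(|X(\rho^2,x)-m|\ge z)\le2\exp\Bigl(-\frac{z^2}{2\rho(m+z)}\Bigr).
\]
For $z=\rho^{-\delta}(\sqrt{\rho m}+\rho)$ this is at most $2e^{-\rho^{-\delta}/4}$. Off this event, $|\sqrt{X(\rho^2,x)}-\sqrt m|\le2\rho^{1/2-\delta}$. Take a union bound over a grid of mesh $\rho^6$.

To fill in the grid, put $N=X(\rho^2,\cdot)-S_{\rho^2}\mu$. The standard moment bounds for \eqref{sbm} give $E_\mu|N(x)-N(x')|^q\le C(q,K)|x-x'|^{q/2}$ for all $q\ge2$ (see \cite[Section III.4]{P}). By Kolmogorov's criterion, the $1/3$-H\"older seminorm of $N$ on $I$ is at most $\rho^{-1}$, except with probability $C\rho^{10}$. Also $S_{\rho^2}\mu$ is $C\rho^{-1}$-Lipschitz. So both square roots vary by at most $C\rho^{1/2}$ between grid points.
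\end{proof}

We now localize. Assume \eqref{hyp}, and fix $T$, $I$ and an exponent $\gamma\in[1/4,1/2)$. Let $A\ge2$ be an integer with $t_*=T-1/A>0$, and put $I_k=\{x:\operatorname{dist}(x,I)\le k/A\}$. Let $\tau$ be the infimum of the $t\in[t_*,T]$ for which one of the bounds
\begin{equation}\label{bounds}
u\le A,\quad R\le A,\quad A^{-1}\le a\le A,\quad[a]_\eta\le A,\quad[\sqrt u]_\gamma\le A
\end{equation}
fails on $[t_*,t]\times I_3$, with $\inf\emptyset=\infty$. The brackets denote H\"older seminorms. If $\tau>t_*$, the bounds hold up to and including time $\tau\wedge T$. By Lemma~\ref{holder}, the union over $A$ of the events $\{\tau\ge T\}$ is a.s.\ equal to $\{a(T,\cdot)>0\text{ on }I\}$. In the rest of this section and in the next, constants may depend on $A$.

\begin{proposition}\label{lefttail}
For every $\beta<2\lambda_0$ there are $C,\ell>0$ such that for all $x\in I_1$, $t\in[t_*+\ell^2,T]$ and $\eps>0$,
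\[
E[u(t,x);\ u(t,x)\le\eps,\ \tau\ge t]\le C\eps^\beta .
\]
\end{proposition}

\begin{proof}
We may assume that $\beta=2(\lambda_0-7\kappa)(1-\kappa)$ for a small $\kappa>0$, and we translate so that $x=0$. The number $\ell<1/A$ is chosen below. It suffices to treat $\eps\le\ell^{1/2}$. Put $\lambda=1/\eps$ and $V=V^\lambda$.

\emph{A linear equation.} Let $U$ be the Feynman--Kac solution of
\[
\partial_tU=\tfrac12U''-(1-3\kappa)VU,\qquad U_0=\delta_0 .
\]
By \eqref{scale} there is a $\Lambda=\Lambda(\kappa)$ such that $(1-3\kappa)V_s(y)\ge s^{-1}(F(y/\sqrt s)-7\kappa)$ for $s\ge\Lambda/\lambda^2$. So \eqref{OU} gives
\begin{equation}\label{Umass}
\int U_s\,dy\le C(\lambda^2s)^{-(\lambda_0-7\kappa)}\quad\text{for all }s>0.
\end{equation}
We have both $U_s\le p_s$ and $U_s\le S_{s/2}U_{s/2}\le Cs^{-1/2}(\lambda^2s)^{-(\lambda_0-7\kappa)}$. Multiply these bounds, raised to the powers $\kappa$ and $1-\kappa$. This gives $U_s(y)\le C\lambda^{-\beta}$ for $|y|\ge\ell/4$ and $s\le1$. In the same region $V\le C$, uniformly in $\lambda$, and both functions vanish at time zero. Interior gradient estimates for the heat equation with a bounded potential now yield
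\begin{equation}\label{edge}
V+|V'|\le C,\qquad U+|U'|\le C\lambda^{-\beta}\qquad\text{for }\ell/2\le|y|\le\ell,\ s\le1.
\end{equation}

\emph{Freezing the branching rate.} Put $t_0=t-\ell^2$, $a_0=a(t_0,0)$ and
\[
\Omega_0=\{\tau>t_0,\ \sqrt{u(t_0,0)}\le2A\ell^{1/4}\}\in\cF_{t_0}.
\]
By \eqref{bounds}, $\Omega_0$ contains $\{u(t,0)\le\eps,\ \tau\ge t\}$. On $\Omega_0$, for $s\in[t_0,t\wedge\tau]$ and $|y|\le\ell$, we have $u\le25A^2\ell^{1/2}$ and $|a-a_0|\le2A\ell^\eta$. By \eqref{hyp} we can choose $\ell$ so small that $|\Gamma/a_0-1|\le\kappa$ there, and also $e^{-A\ell^2}\ge1-\kappa$. Define
\[
v_s=(1-\kappa)e^{-A(t-s)}V_{t-s}/a_0,\qquad w_s=e^{A(t-s)}U_{t-s},\qquad\mathcal G=\partial_s+\tfrac12\partial_y^2+b .
\]
In the region just described, $(1-3\kappa)V_{t-s}\le\Gamma v_s\le V_{t-s}$. It follows that
\begin{equation}\label{subsuper}
\mathcal Gv-\tfrac12\Gamma v^2\ge0,\qquad\mathcal Gw-\Gamma vw\le0 .
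\end{equation}

Let $\chi$ be smooth, with $1_{[-\ell/2,\ell/2]}\le\chi\le1_{[-\ell,\ell]}$, and put $M_s=u_s(\chi w_s)e^{-u_s(\chi v_s)}$. By It\^o's formula, the drift of $M$ is
\[
e^{-u_s(\chi v_s)}\,u_s\bigl(\mathcal G(\chi w)-\Gamma\chi^2vw\bigr)-M_s\,u_s\bigl(\mathcal G(\chi v)-\tfrac12\Gamma\chi^2v^2\bigr).
\]
By \eqref{edge}, \eqref{subsuper} and $u\le A$, this is at most $C\lambda^{-\beta}+CM_s$ on $\Omega_0$ before time $\tau$. Also $M_{t_0}\le C\lambda^{-\beta}$ by \eqref{Umass}. Gronwall's lemma gives $E[M_{s\wedge\tau};\Omega_0]\le C\lambda^{-\beta}$ for $s<t$. On $\{\tau\ge t\}$, as $s\uparrow t$,
\[
M_s\to u(t,0)e^{-(1-\kappa)\lambda u(t,0)/a_0}\ge e^{-A}u(t,0)1(u(t,0)\le\eps).
\]
Fatou's lemma completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

Since $\eta>1-\lambda_0$, we can choose $\delta\in(0,\eta\wedge\frac1{10})$, $p\in(1,2)$ and $\beta<2\lambda_0$ so that
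\begin{equation}\label{expo}
c_*=(1-5\delta)\eta-\frac{2-(1-5\delta)\beta}p>0 .
\end{equation}
Take $\gamma=\frac12-\delta$ in \eqref{bounds}, and fix $A$. Put
\[
r_n=2^{-n},\qquad s_n=T-r_n^2,\qquad\eps_n=r_n^{1-4\delta},\qquad\rho=\rho(s)=\sqrt{T-s}.
\]
Throughout, $n_0$ is a large constant and $s\ge s_{n_0}$.

We first divide $u$ by a smoothed version of $a$. Let $\chi$ be smooth with $1_{I_1}\le\chi\le1_{I_2}$. On $\{\tau\ge s_n\}$, let $g_n$ be $\chi$ times the convolution of $1/a(s_n,\cdot)$ with a smooth probability kernel of width $r_n$. For $s\in[s_n,s_{n+1}]$, let $h_s$ interpolate linearly in time from $g_{n-1}$ to $g_n$. On this time interval $h$ is $\cF_{s_n}$-measurable. By \eqref{bounds}, for $s\le\tau$,
\begin{equation}\label{hbounds}
\begin{gathered}
0\le h\le A,\qquad|h_s(x)-h_s(y)|\le C|x-y|^\eta,\qquad\rho|h'|+\rho^2|h''|+\rho^2|\partial_sh|\le C\rho^\eta,\\
h\ge1/A\quad\text{and}\quad|ah-1|\le C\rho^\eta\quad\text{on }I_1 .
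\end{gathered}
\end{equation}
Put $\mu_s=h_su_s$. Minkowski's inequality gives
\[
\bigl|\sqrt{S_{\rho^2}\mu_s(x)}-\sqrt{\mu_s(x)}\bigr|^2\le\int p_{\rho^2}(y-x)\bigl|\sqrt{\mu_s(y)}-\sqrt{\mu_s(x)}\bigr|^2dy .
\]
Combine this with \eqref{bounds}, \eqref{hbounds} and Lemma~\ref{short}. For $s\le\tau$ we find that, with $P_{\mu_s}$-probability at least $1-C\rho^{10}$,
\begin{equation}\label{close}
\bigl|\sqrt{X(\rho^2,x)}-\sqrt{\mu_s(x)}\bigr|\le C\bigl(\rho^\gamma+\rho^\eta\sqrt{u(s,x)}\bigr)\quad\text{for all }x\in I.
\end{equation}

For $n>n_0$, let $\zeta_n$ consist of $s_n\wedge\tau$ together with the restriction of $(u,a)$ to $[t_*,s_n]\times I_3$. If $\tau>s_{n_0}$, let $\Pi_n$ be the law of $X(T-s_n\wedge\tau,\cdot)$ under $P_{\mu_{s_n\wedge\tau}}$. Otherwise let $\Pi_n$ be the point mass at the zero function. Then $\Pi_n$ is a function of $\zeta_n$, and $\Pi_n\ll\Pi$ by \eqref{ac}. With $H_1,H_2$ as in Lemma~\ref{weights}, define
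\[
k_s(y,\xi)=\partial_sh+\tfrac12h''+bh+\rho^{-1}h'H_1(\xi)+\rho^{-2}h(\Gamma h-1)(H_2(\xi)-2),
\]
where the coefficients are evaluated at $(s,y)$.

\begin{lemma}\label{identity}
For every bounded Borel function $f(\zeta_n,\cdot)$,
\begin{equation}\label{ident}
E[\Pi_{n+1}(f)-\Pi_n(f)]=E\int_{s_n}^{s_{n+1}}1(s<\tau)D_s(f)\,ds,
\end{equation}
where, writing $X$ for $X(\rho^2,\cdot)$,
\[
D_s(f)=2\rho^{-2}\iint k_s(y,\xi)\,E_{\mu_s}[f(X+\xi_{\rho,y})-f(X)]\,u(s,y)\,dy\,Q(d\xi).
\]
\end{lemma}

\begin{proof}
Both sides of \eqref{ident} are integrals of $f$ against finite signed measures. So it suffices to take $f(Y)=e^{-Y(\phi)}$, with $0\le\phi\in C_c^\infty$, multiplied by a bounded function of $\zeta_n$. Let $V=V_{T-s}$ be as in \eqref{dual}. We need the increment of $e^{-\mu_s(V)}$ between $s_n\wedge\tau$ and $s_{n+1}\wedge\tau$. By It\^o's formula for \eqref{spde} with the test function $hV$, this process is a martingale plus the integral of
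\begin{equation}\label{drift}
-e^{-\mu_s(V)}\,u_s\Bigl((\partial_sh+\tfrac12h''+bh)V+h'V'-\tfrac12h(\Gamma h-1)V^2\Bigr).
\end{equation}
Write $G=1-e^{-\xi_{\rho,y}(\phi)}$. By Lemma~\ref{weights},
\[
V(y)=2\rho^{-2}Q[G],\qquad V'(y)=2\rho^{-3}Q[H_1G],\qquad V(y)^2=4\rho^{-4}Q[(2-H_2)G].
\]
The last identity uses $(1-x_1)(1-x_2)=(1-x_1)+(1-x_2)-(1-x_1x_2)$. Finally,
\[
E_{\mu_s}\bigl[e^{-(X+\xi_{\rho,y})(\phi)}-e^{-X(\phi)}\bigr]=-e^{-\mu_s(V)}G,
\]
so \eqref{drift} equals $D_s(e^{-Y(\phi)})$.
\end{proof}

The next estimate is the heart of the proof.

\begin{proposition}\label{TV}
Suppose that $|f|\le1$ and that $f(\zeta_n,Y)$ depends on $Y$ only through the restriction of $Y\wedge\eps_n$ to $I$. Then
\[
|E[\Pi_{n+1}(f)-\Pi_n(f)]|\le Cr_n^{c_*},
\]
where $C$ does not depend on $n$ or $f$.
\end{proposition}

\begin{proof}
Fix $s\in[s_n,s_{n+1}]$ with $s<\tau$, so that $r_n/2\le\rho\le r_n$. Put $H=1+|H_1|+H_2$ and
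\[
B_s=\{y\in I_1:u(s,y)\le\rho^{1-5\delta}\}.
\]
By \eqref{hyp} and \eqref{hbounds}, $k_s$ vanishes unless $y\in I_2$, and
\begin{equation}\label{kbounds}
|k_s|\le C\rho^{-2}H\ \text{ everywhere},\qquad|k_s|\le C\rho^{(1-5\delta)\eta-2}H\ \text{ for }y\in B_s .
\end{equation}
We split $D_s(f)$ according to the starting point $y$ of the added cluster.

Let $y\notin B_s$. Suppose that $\supp\xi\subset[-\rho^{-\delta},\rho^{-\delta}]$ and that $X$ satisfies \eqref{close}. If $\xi_{\rho,y}(x)>0$ for some $x\in I$, then $|x-y|\le\rho^{1-\delta}$. So $y\in I_1$ and $u(s,y)>\rho^{1-5\delta}$. By \eqref{bounds},
\[
\sqrt{u(s,x)}\ge\rho^{1/2-5\delta/2}-A\rho^{1/2-3\delta/2}\ge\tfrac12\rho^{1/2-5\delta/2}.
\]
Now \eqref{close} gives $X(x)\ge c\rho^{1-5\delta}>\eps_n$. Therefore adding $\xi_{\rho,y}$ does not change $X\wedge\eps_n$ on $I$, and does not change $f$. The contribution of all $y\notin B_s$ to $|D_s(f)|$ is thus at most
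\[
C\rho^{-4}\bigl(\rho^{10}+Q[H;\ \supp\xi\not\subset[-\rho^{-\delta},\rho^{-\delta}]]\bigr)\le C,
\]
by H\"older's inequality and \eqref{radius}.

For $y\in B_s$, apply \eqref{mecke} to the Poisson process \eqref{ppp} with $\mu=\mu_s$ and $g=1_{B_s}k_s/h$. Since $h\ge1/A$ on $B_s$ and $H\in L^p(Q)$, the contribution is at most
\[
C\rho^{(1-5\delta)\eta-2}\Bigl(\rho^{-2}\int_{B_s}u(s,y)\,dy\Bigr)^{1/p}.
\]
Proposition~\ref{lefttail} gives $E[\int_{B_s}u(s,y)\,dy;\ s<\tau]\le C\rho^{(1-5\delta)\beta}$. By Jensen's inequality and \eqref{expo}, we conclude that $E[|D_s(f)|;\ s<\tau]\le C\rho^{c_*-2}$. Now integrate in \eqref{ident}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{TV} bounds the expected total variation distance between the images of $\Pi_n$ and $E[\Pi_{n+1}\mid\zeta_n]$ under the map $Y\mapsto(Y\wedge\eps_n)|_I$. Take a maximal coupling of these images conditionally on $\zeta_n$, and then disintegrate. This gives a joint law for $(\zeta_n,Y_n)$ and $(\zeta_{n+1},Y_{n+1})$ with the following properties:
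\begin{itemize}
\item $(\zeta_n,\zeta_{n+1})$ has its original law;
\item for $j=n$ and $j=n+1$, the conditional law of $Y_j$ given $\zeta_j$ is $\Pi_j$;
\item $Y_n\wedge\eps_n=Y_{n+1}\wedge\eps_n$ on $I$, except with probability $Cr_n^{c_*}$.
\end{itemize}
All the spaces involved are Polish, so these couplings can be joined into a Markov chain $(\zeta_n,Y_n)_{n>n_0}$. Each $\zeta_n$ determines its predecessors, and hence the whole sequence $(\zeta_n)$ has its original law. Sampling $(Y_n)$ from its conditional law given $(\zeta_n)$, we realize the chain on an extension of the original probability space. The law of each $Y_n$ is absolutely continuous with respect to $\Pi$.

Work on $\{\tau\ge T\}$, and put $\bar u=u(T,\cdot)/a(T,\cdot)$ on $I$. Note that $r_n^\gamma=r_n^\delta\sqrt{\eps_n}$ and $\delta<\eta$. By the Borel--Cantelli lemma, \eqref{close}, \eqref{bounds} and \eqref{hbounds}, there is a.s.\ an $n_*$ such that on $I$, for all $n\ge n_*$,
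\begin{equation}\label{final}
Y_n\wedge\eps_n=Y_{n+1}\wedge\eps_n,\qquad\bigl|\sqrt{Y_n}-\sqrt{\bar u}\bigr|\le Cr_n^\delta\bigl(\sqrt{\eps_n}+\sqrt{\bar u}\bigr).
\end{equation}
Enlarge $n_*$ so that $Cr_{n_*}^\delta\le1/100$, and set $Y=Y_{n_*}$. Since $\eps_n$ decreases, $Y\wedge\eps_n=Y_n\wedge\eps_n$ on $I$ for all $n\ge n_*$. If $\bar u(x)\le\eps_n/2$, then \eqref{final} gives $Y_n(x)<\eps_n$, and so $Y(x)=Y_n(x)$. There are now three cases for a point $x\in I$.
\begin{itemize}
\item If $\bar u(x)=0$, then $Y(x)=Y_n(x)\to0$.
\item If $\eps_{n+1}/2<\bar u(x)\le\eps_n/2$ for some $n\ge n_*$, then $r_n\le\eps_n\le4\bar u(x)$. So \eqref{final} shows that $Y(x)>0$ and $|Y(x)-\bar u(x)|\le C\bar u(x)^{1+\delta}$.
\item If $\bar u(x)>\eps_{n_*}/2$, then \eqref{final} with $n=n_*$ shows that $Y(x)>0$. At such points \eqref{ratio} holds because $Y$ and $\bar u$ are bounded on $I$.
\end{itemize}
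This proves \eqref{samezero} and \eqref{ratio} on $\{\tau\ge T\}$.

Carry out this construction for every $A$, and use the smallest $A$ for which $\tau\ge T$. If there is none, put $Y=0$. Then $Y$ is always one of countably many random functions, each with a law absolutely continuous with respect to $\Pi$. So $Y$ has the same property.
\end{proof}

\section{Proof of Theorem~\ref{regular}}\label{proofreg}

Write $T$ for $t$ and work under $P_\mu$. For a function $G$ on $\R$ and $s<T$, put
\[
G_s^x(y)=\rho^{-2}G((y-x)/\rho),\qquad\rho=\sqrt{T-s}.
\]
Let $\Phi(z)=(1+z^2)^{-2}$ and $m(s,x)=X_s(\Phi_s^x)$. We show first that the rescaled mass $m$ near a zero cannot stay large.

\begin{lemma}\label{liminf}
There is a constant $K_0$ such that a.s.\ every zero $x$ of $X(T,\cdot)$ satisfies $\liminf_{s\uparrow T}m(s,x)\le K_0$.
\end{lemma}

\begin{proof}
Let $G=\frac12F-\eps\Phi$. By \eqref{Fode},
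\[
\tfrac12G''+\tfrac z2G'+G-\tfrac12G^2\ge\tfrac18F^2-\eps\bigl(\tfrac12\Phi''+\tfrac z2\Phi'+\Phi\bigr)-\tfrac12\eps^2\Phi^2 .
\]
The expression in parentheses is asymptotic to $-\Phi$ as $|z|\to\infty$, and $F>0$. So we can fix $\eps>0$ for which the right side is at least $\eps\Phi/4$ everywhere. Fix $s_0\in(0,T)$. By It\^o's formula,
\[
\exp\Bigl(-X_s(G_s^x)+\frac\eps4\int_{s_0}^s\frac{m(t,x)}{T-t}\,dt\Bigr),\qquad s_0\le s<T,
\]
is a non-negative supermartingale, given $\cF_{s_0}$. Let $\Omega_{s,x}$ be the event that $m(\cdot,x)\ge K$ on $[s_0,s]$. Then
\begin{equation}\label{stay}
E\bigl[e^{-X_s(G_s^x)};\ \Omega_{s,x}\bigm|\cF_{s_0}\bigr]\le C_0\,\rho^{\eps K/2},
\end{equation}
where $C_0<\infty$ depends only on $K$, $T-s_0$ and $X_{s_0}(\R)$.

For $\theta\in(0,1)$ let $q(y)$ be the $Q_{1,y}$-probability that the cluster is positive throughout $[-\theta,\theta]$. If $\theta$ is small, then $q$ is not identically zero. By \eqref{branch} it is then continuous and everywhere positive. The positive part of $G$ has compact support, so $2q\ge cG$ for some $c\in(0,1]$. By \eqref{ppp},
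\[
P\bigl(X(T,\cdot)\text{ has a zero within $\theta\rho$ of }x\bigm|\cF_s\bigr)\le e^{-2X_s(q_s^x)}\le e^{-cX_s(G_s^x)}.
\]
Take $K=4/(c\eps)$. By Jensen's inequality and \eqref{stay}, the conditional probability given $\cF_{s_0}$ that there is such a zero and that $\Omega_{s,x}$ occurs is at most $C_0^c\rho^2$. Sum over the $O(1/\rho)$ points of $\theta\rho\Z$ in a bounded interval, and let $\rho\to0$.

Since $\Phi(z+z')\ge\Phi(z)/9$ for $|z'|\le1$, it follows that a.s.\ no zero $x$ has $m(\cdot,x)\ge9K$ throughout $[s_0,T)$. Letting $s_0\uparrow T$ along a sequence proves the lemma with $K_0=9K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
Let $J$ be an open interval with rational endpoints. Let $\Omega_J$ be the event that $X(T,\cdot)$ vanishes on some non-empty open subinterval of $J$. By \eqref{radius}, the $Q_{1,y}$-probability that the cluster charges $[-1,1]$ is at most $C\Phi(y)$. So \eqref{ppp} gives, a.s.\ for all rational $s<T$,
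\[
P(\Omega_J\mid\cF_s)\ge\sup\bigl\{e^{-Cm(s,x)}:[x-\rho,x+\rho]\subset J\bigr\}.
\]
The left side converges a.s.\ to $1_{\Omega_J}$, because $X_T$ is determined by $(X_s)_{s<T}$. If $J$ contains a zero, Lemma~\ref{liminf} and the continuity of $m$ in $s$ show that the right side has a positive upper limit. Hence a.s.\ every such $J$ which contains a zero contains an interval of zeros.

This says that the zero set is the closure of its interior, and the interior is $\R\setminus\supp X_T$. Therefore $BZ_T=\partial\supp X_T$. By Theorem A(a) and (b), this set equals $\supp L_T$. Finally, under $P_{\delta_0}$ there is exactly one cluster with positive probability, so the result also holds under $\N_0$.
\end{proof}

\section{Sharpness}\label{proofsharp}

In this section $T=1$, $b=0$, $u_0=\delta_0$, and $\Gamma=a$ is deterministic and continuous with values in $[1/2,2]$. We write $u^a$ for the superprocess with branching rate $a$ (see \cite{D}). Its total mass has mean one. For a finite set $K\subset\R$,
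\[
P(u^a(1,\cdot)=0\text{ on }K\mid\cF_s)=e^{-u^a_s(v_s^K)}.
\]
Here $v^K$ is the increasing limit, as $\lambda\to\infty$, of the solutions of $\partial_sv+\frac12v''=\frac a2v^2$ with terminal value $\lambda\sum_{x\in K}\delta_x$. In the notation of Section~\ref{proofreg}, the comparison principle gives
\begin{equation}\label{comp}
\tfrac12F_s^x\le v_s^x\le2F_s^x,\qquad v^x\vee v^{x'}\le v^{\{x,x'\}}\le v^x+v^{x'} .
\end{equation}
Choose $z_0>0$ with $c_0=e^{-2F(z_0)}-e^{-F(0)/2}>0$. For every $a$, \eqref{comp} gives
\begin{equation}\label{czero}
P\bigl(u^a(1,0)>0,\ u^a(1,z_0)=0\bigr)\ge c_0 .
\end{equation}
Put $I'=(-1,z_0+1)$ and $I=[-2,z_0+2]$. For Borel $\varsigma:I\to[-1,1]$, define a statistic of the zero set by
\[
\Sigma_\varsigma(g)=\int_I\varsigma(x)1(g(x)=0)\,dx .
\]
We show that such a statistic can detect a small oscillating perturbation of the branching rate.

\begin{lemma}\label{step}
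Let $0<\eta<\alpha/2$, $t_0\in(0,1)$ and $\eps>0$. Suppose that $|a-1|\le1/4$, and that $a=1$ on $[t_0,1]\times\R$. There are a smooth $\psi$ with compact support in $(t_0,1)\times\R$, a function $\varsigma$ and a number $\Theta>0$ such that $\|\psi\|_\infty+[\psi]_\eta\le\eps$ and
\[
\Pi(\Sigma_\varsigma>\Theta)\le\eps,\qquad P\bigl(\Sigma_\varsigma(u^{a+\psi}(1,\cdot))>2\Theta\bigr)\ge c_0/3 .
\]
\end{lemma}

\begin{proof}
Write $X=u^a$, which is a super-Brownian motion after time $t_0$. Choose $\eta'>\eta$ and $\theta$ with $\eta'+1-\alpha<\theta<1-\alpha/2$. We let $\rho\to0$, and put
\[
s=1-\rho^2,\quad\Lambda=\log(1/\rho),\quad r=\rho\Lambda^2,\quad\kappa=\Lambda^{-2},\quad M(x)=\rho^{-1}S_{\rho^2}X_s(x).
\]
The symbol $\cN$ stands for $C\rho^{10}X_s(\R)$.

\emph{Step 1: the size of the low-density region.} Let $\lambda=\omega/\rho$ with $0<\omega\le1$. Since $V^\lambda_t\le\lambda p_t$, we have $\int_0^{\rho^2}\sup V_t^\lambda\,dt\le1$. By the Feynman--Kac formula, at time $\rho^2$ we have $\frac12\lambda p\le V^\lambda\le\lambda p$ and $\frac14p\le\partial_\lambda V^\lambda\le p$. Differentiating the Laplace transform gives
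\begin{equation}\label{sandwich}
\tfrac14\rho Me^{-\omega M}\le E\bigl[X(1,x)e^{-\lambda X(1,x)}\bigm|\cF_s\bigr]\le\rho Me^{-\omega M/2},\qquad M=M(x).
\end{equation}
The left inequality and Theorem A(c) imply
\begin{equation}\label{Mup}
E[M(x)e^{-\omega M(x)}]\le C_\omega\rho^{1-\alpha}.
\end{equation}
By \eqref{czero} and Theorem~\ref{regular}, the boundary local time of $X(1,\cdot)$ charges $I'$ with probability at least $c_0$. Its mass on $I'$ is the limit in probability of $\rho^{\alpha-2}\int_{I'}X(1,x)e^{-X(1,x)/\rho}dx$. The conditional Markov inequality and the right side of \eqref{sandwich} then give $\int_{I'}Me^{-M/2}dx\ge\rho^{1-\alpha}/\Lambda$ with probability at least $c_0-o(1)$. By \eqref{Mup}, the part of this integral where $M>\Lambda^{1/4}$ has mean at most $Ce^{-\Lambda^{1/4}/4}\rho^{1-\alpha}$. So with probability at least $c_0-o(1)$,
\begin{equation}\label{Mlow}
\int_{I'}M\,1(M\le\Lambda^{1/4})\,dx\ge\rho^{1-\alpha}/(2\Lambda).
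\end{equation}

\emph{Step 2: a random perturbation.} Let $\phi_0=1_{[1/8,3/8]}-1_{[-3/8,-1/8]}$. Let $\phi$ be smooth, odd, supported in $[-1/2,1/2]$ and equal to $1$ on $[1/16,7/16]$. Let $\phi_1\ge0$ be smooth, non-zero and supported in $[1,2]$. Independently of $X$, choose independent fair signs $e_j$ and a uniform $\vartheta\in\{0,1/4\}$. Define
\[
\psi(t,y)=\rho^{\eta'}\phi_1\Bigl(\frac{1-t}{\kappa\rho^2}\Bigr)\sum_je_j\phi\Bigl(\frac yr-j-\vartheta\Bigr),\qquad\varsigma(y)=\sum_je_j\phi_0\Bigl(\frac yr-j-\vartheta\Bigr).
\]
The sums run over those $j$ for which the cell $r(j+\vartheta+[-\frac12,\frac12])$ lies in $I$. Then $\|\psi\|_\infty+[\psi]_\eta\le C\rho^{\eta'-\eta}\Lambda^\eta\to0$.

Put $X^0=X(1,\cdot)$. Let $X^1$ be the density at time $1$ of the process which agrees with $X$ until time $s$ and then has branching rate $1+\psi$. Given $\cF_s$, the signs and $\vartheta$, we have $X^i(x)=0$ with probability $e^{-m^i(x)}$. Here $m^i(x)=X_s(v^i_s)$, and $v^0,v^1$ are the functions $v^x$ for the two rates. By \eqref{Fode} and \eqref{comp},
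\begin{equation}\label{mM}
cM\le m^i\le C\sqrt\Lambda\,M+\cN .
\end{equation}

We claim that wherever $\varsigma(x)\ne0$,
\begin{equation}\label{gap}
\varsigma(x)\bigl(m^0(x)-m^1(x)\bigr)\ge c\Lambda^{-5}\rho^{\eta'}M(x)-\cN .
\end{equation}
In terms of the remaining time $t$, the difference $w=v^0-v^1$ vanishes for $t\le\kappa\rho^2$ and solves
\[
\partial_tw=\tfrac12w''-\tfrac12(v^0+v^1)w+\tfrac12\psi\,(v^1)^2 .
\]
Apply the Feynman--Kac formula at $t=\rho^2$. The killing rate is at most $3/t$, so the survival factor is at least $\kappa^3$. The source term is supported in $\kappa\rho^2\le t\le2\kappa\rho^2$. After multiplication by $\varsigma(x)$, \eqref{comp} shows that it is
\begin{itemize}
\item non-negative for $|y-x|\le r/16$;
\item $O(\rho^{10})$ for $|y-x|>r/16$;
\item at least $c\rho^{\eta'}(\kappa\rho^2)^{-2}\phi_1(t/\kappa\rho^2)$ for $|y-x|\le\sqrt\kappa\rho$.
\end{itemize}
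In the last region, $p_{\rho^2-t}(y_0-y)\ge c\,p_{\rho^2}(y_0-x)$ whenever $|y_0-x|\le\Lambda\rho$. Hence
\[
\varsigma(x)w(\rho^2,y_0)\ge c\kappa^{5/2}\rho^{\eta'-1}p_{\rho^2}(y_0-x)-C\rho^{10}.
\]
This also holds for $|y_0-x|>\Lambda\rho$, since the Gaussian term is then negligible. Integration against $X_s(dy_0)$ proves \eqref{gap}.

The sets $\{\varsigma\ne0\}$ for the two values of $\vartheta$ together cover $I'$. So with conditional probability at least $1/2$, the set $\{\varsigma\ne0\}$ carries half of the integral in \eqref{Mlow}. Where $M\le\Lambda^{1/4}$, \eqref{mM} gives $e^{-m^i}\ge\rho^{o(1)}e^{-\cN}$. By \eqref{gap} and the mean value theorem, with probability at least $c_0/2-o(1)$,
\begin{equation}\label{shift}
\int_I\varsigma\,(e^{-m^1}-e^{-m^0})\,dx\ge\rho^{\eta'+1-\alpha+o(1)}\ge3\rho^\theta .
\end{equation}

\emph{Step 3: fluctuations.} Condition again on $\cF_s$, the signs and $\vartheta$. By \eqref{comp}, the covariance of $1(X^i(x)=0)$ and $1(X^i(x')=0)$ lies between $0$ and $X_s(v_s^x\wedge v_s^{x'})$. This is at most $\cN$ when $|x-x'|\ge r$. For closer pairs, bound the covariance by the mean of the two variances. The conditional variance of $\Sigma_\varsigma(X^i)$ is then at most $2r\int_Im^ie^{-m^i}dx+\cN$. By \eqref{mM} and \eqref{Mup}, this has mean at most $\rho^{2-\alpha-o(1)}$. Therefore
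\begin{equation}\label{fluct}
\rho^{-\theta}\Bigl(\Sigma_\varsigma(X^i)-\int_I\varsigma e^{-m^i}dx\Bigr)\to0\quad\text{in probability},\qquad i=0,1.
\end{equation}

Next, $X^0$ is independent of the signs. Averaging $\Sigma_\varsigma(X^0)^2$ over them gives $\sum_jd_j^2$, where
\[
d_j=\int1(X^0(y)=0)\,\phi_0(y/r-j-\vartheta)\,dy.
\]
If the $j$th cell contains no zero, then $d_j=0$. Since $\int\phi_0=0$, $|d_j|$ is always at most the measure of the part of the cell where $X^0>0$. Fix $\delta'>0$. By Lemma~\ref{holder}, a.s.\ for small $r$ we have $X^0\le r^{1-\delta'}$ on every cell which contains a zero. So for small $r$,
\[
\sum_jd_j^2\le r\,\bigl|\{x\in I:0<X^0(x)\le r^{1-\delta'}\}\bigr| .
\]
By Theorem A(c), the right side has mean at most $Cr^{1+(1-\delta')(1-\alpha)}$. Taking $\delta'$ small shows that $\rho^{-\theta}\Sigma_\varsigma(X^0)\to0$ in probability. The same argument applies to an independent function with law $\Pi$.

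Put $\Theta=\rho^\theta$. We have shown that the average of $\Pi(\Sigma_\varsigma>\Theta)$ over the signs and $\vartheta$ tends to zero. By \eqref{shift} and \eqref{fluct}, the average of $P(\Sigma_\varsigma(X^1)>2\Theta)$ is at least $c_0/2-o(1)$. For small $\rho$, some deterministic choice of the signs and $\vartheta$ therefore satisfies both conclusions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Start with $a_0=1$ and $t_1=1/2$. Given $a_{n-1}$ and $t_n$, apply Lemma~\ref{step} with $t_0=t_n$ and $\eps=2^{-n-2}$. This gives $\psi_n$, a statistic $\Sigma_n$ and a level $\Theta_n$. Put $a_n=a_{n-1}+\psi_n$.

We choose $t_{n+1}$ so that later perturbations hardly affect $\Sigma_n$. Let $m(s,x)=u_s^{a_n}(F_s^x)$. Since $a_n=1$ near time $1$, martingale convergence gives $e^{-m(s,x)}\to1(u^{a_n}(1,x)=0)$ a.s.\ as $s\uparrow1$, for each $x$. So $m(s,x)$ tends to $0$ or $\infty$. If $a$ is any rate which agrees with $a_n$ up to time $s$, we may take $u^a=u^{a_n}$ until then. By \eqref{comp},
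\[
E\bigl|1(u^a(1,x)=0)-e^{-m(s,x)}\bigr|\le2E\bigl[2m(s,x)\wedge e^{-m(s,x)/2}\bigr].
\]
The right side does not depend on $a$, and its integral over $I$ tends to zero as $s\uparrow1$. Hence we can take $t_{n+1}<1$, beyond the time support of $\psi_n$, such that
\begin{equation}\label{persist}
P\bigl(\Sigma_n(u^a(1,\cdot))>\Theta_n\bigr)\ge c_0/4
\end{equation}
for every $a$ which agrees with $a_n$ up to time $t_{n+1}$.

The function $a=1+\sum_n\psi_n$ is $\eta$-H\"older, satisfies $|a-1|\le1/4$, and satisfies \eqref{persist} for every $n$. The event $\{\Sigma_n>\Theta_n\text{ infinitely often}\}$ depends only on the zero set in $I$. It has probability at least $c_0/4$ for $u^a(1,\cdot)$. Under $\Pi$ it has probability zero, by the Borel--Cantelli lemma.
\end{proof}

\end{document}
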